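\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\def\ch{\mathrm{ch}}
\def\cl{\mathrm{cl}}
\def\Ga{\Gamma}
\def\la{\lambda}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fil}{F}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Chiral and classical operads via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 18D50; Secondary 17B63, 17B69, 05C25}

\begin{abstract}
We give a short proof of the theorem of Bakalov, De Sole, Heluani and Kac that the associated graded of the chiral operad is isomorphic to the classical operad. The inverse isomorphism is explicit, and requires only partial fractions and integration of polynomials.
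\end{abstract}

\keywords{Chiral and classical operads, increasing forests, partial fractions.}

\maketitle

\section{Introduction}\label{sec:1}

Let $V$ be a vector superspace with an even endomorphism $\partial$. Bakalov, De Sole, Heluani and Kac \cite{BDSHK19} attached to $V$ the chiral operad $P^\ch(V)$ and the classical operad $P^\cl(V)$, which are coordinate versions of constructions of Beilinson and Drinfeld \cite{BD04}. The first gives rise to the cohomology of vertex algebras, and the second to that of Poisson vertex algebras. In both operads, an $n$-ary operation takes values in
\begin{equation}\label{eq:Vn}
V_n=V[\la_1,\dots,\la_n]/\langle\partial+\la_1+\dots+\la_n\rangle\,,
\end{equation}
where $\langle\Phi\rangle$ is the image of $\Phi$. Besides a vector $v\in V^{\otimes n}$, a chiral operation takes as input a rational function of $z_1,\dots,z_n$ with poles on the diagonals, while a classical operation takes a graph $\Ga$ with $n$ vertices.

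Suppose that $V$ is $\mb Z_+$-graded by $\mb F[\partial]$-submodules. This grading and the number of poles define a filtration of $P^\ch(V)$. Evaluation on the functions $p_\Ga=\prod_{i\to j}(z_i-z_j)^{-1}$, the product being over the edges of $\Ga$, gives linear maps
\begin{equation}\label{eq:intro}
\gr^r P^\ch(V)(n)\to\gr^r P^\cl(V)(n)\,.
\end{equation}
By \cite{BDSHK19}, they form an injective morphism of operads. The same authors proved in \cite[Thm.\ 5.1]{BDSHK20} that they are bijective, a fact used to compare the two cohomology theories (see \cite{BDSK21}). Their inverse map is assembled from iterated residues, a Fourier transform built on these residues, and a convolution product defined by Laurent expansions.

We give a simpler proof of this theorem, under the same hypotheses and again with an explicit inverse (Theorem \ref{thm:main}). The point is that chiral and classical operations solve nearly the same equations. By partial fractions, a chiral operation $X$ amounts to a family of maps $X^\Ga(v)=X(v\otimes p_\Ga)$, indexed by increasing forests $\Ga$, and subject only to
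\begin{equation}\label{eq:introsystem}
(\partial_{\la_j}-\partial_{\la_i})X^\Ga(v)=X^{\Ga\setminus e}(v)\,,
\qquad
\sum_{k\in G}X^\Ga\big((\partial_k+\la_k)v\big)=0\,,
\end{equation}
for all edges $e=(i\to j)$ and connected components $G$ of $\Ga$. A classical operation $Y$ satisfies these equations with $0$ in place of $X^{\Ga\setminus e}$. To lift $Y$, we therefore integrate \eqref{eq:introsystem} by induction on the number of edges, taking $Y^\Ga$ as the constant of integration. This replaces the residues, the Fourier transform and the convolution. Our formula for the lift differs from that of \cite{BDSHK20}, which we neither use nor rederive; both induce the inverse of \eqref{eq:intro}.

For projective $\mc D$-modules on a curve, the isomorphism is stated in \cite[Sec.\ 3.2.5]{BD04}. Butson and Nair \cite{BN26} recently proved a version for $\mc D$-modules built from locally projective ones and the canonical sheaf. Here, as in \cite{BDSHK20}, no projectivity is assumed.

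The tools that we use are well known. Partial fractions on the complement of a hyperplane arrangement are studied by Brion and Vergne \cite{BV99}, and bases of rational functions with poles on the diagonals are applied to vertex algebras in \cite{HKP10}. Lemma \ref{lem:span} is the usual reduction to sets with no broken circuit \cite[Sec.\ 4]{BV99}, and takes the place of the reduction to lines in \cite{BDSHK20}. The presentation in Proposition \ref{prop:pres} is in the spirit of quiver $\mc D$-modules \cite{KV06}. For $n=2$, our lift is essentially the integral of the $\la$-bracket of De Sole and Kac \cite{DSK06}. The $\mc D$-module point of view and the idea of the proof of injectivity come from \cite{BD04,BDSHK19}. All these ingredients are proved below. The only result that we quote is the compatibility of \eqref{eq:intro} with the operad structures, which plays no role in the proof of bijectivity.

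The base field $\mb F$ is of characteristic $0$, and $\mb Z_+=\{0,1,2,\dots\}$.

\section{The chiral operad}\label{sec:2}

We review the definitions of \cite[Secs.\ 6 and 8]{BDSHK19} in a form suited to the proof. Until Section \ref{sec:5}, we fix $n\geq1$.

\subsection{The spaces $\mc O_n^{\star T}$}

Put $z_{ij}=z_i-z_j$, and let
$$
\mc O_n^T=\mb F[z_{ij}]_{1\leq j<i\leq n}
\,\subset\,
\mc O_n^{\star T}=\mb F[z_{ij}^{\pm1}]_{1\leq j<i\leq n}\,.
$$
For $s\geq0$, let $\fil^s\mc O_n^{\star T}$ be the span of the fractions $q/d$, where $q\in\mc O_n^T$ and $d$ is a product of powers of at most $s$ of the $z_{ij}$. For $s<0$, it is zero. (One may instead allow all polynomial numerators and keep the sums that lie in $\mc O_n^{\star T}$. The substitution $z_i\mapsto z_{i1}$ shows that the result is the same.)

Let $\mc D_n$ be the algebra of differential operators generated by the $z_{ij}$ and the $\partial_{z_k}$. Its defining relations say that the $z_{ij}$ commute, the $\partial_{z_k}$ commute, $z_{ij}+z_{jk}=z_{ik}$, and $[\partial_{z_k},z_{ij}]=\delta_{ki}-\delta_{kj}$. It acts on $\mc O_n^{\star T}$.

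\subsection{The operad $P^\ch(V)$}

Write $\partial_i$ for $\partial$ acting on the $i$-th factor of $V^{\otimes n}$. The operators $\la_i$ and $\partial_{\la_j}-\partial_{\la_i}$ commute with $\partial+\la_1+\dots+\la_n$, so they act on the space \eqref{eq:Vn}. The formulas
\begin{equation}\label{eq:action}
(\partial_{z_i}h)(v)=h(\partial_iv)+\la_ih(v)\,,
\qquad
(z_{ij}h)(v)=(\partial_{\la_j}-\partial_{\la_i})h(v)
\end{equation}
respect the above relations, and thus define a $\mc D_n$-module structure on
$$
\mc H=\Hom_{\mb F}(V^{\otimes n},V_n)\,.
$$
We identify a linear map $X\colon V^{\otimes n}\otimes\mc O_n^{\star T}\to V_n$ with a map $\mc O_n^{\star T}\to\mc H$, by $X(f)(v)=X(v\otimes f)$. The two sesquilinearity axioms of a \emph{chiral operation} then read $X(\partial_{z_i}f)=\partial_{z_i}X(f)$ and $X(z_{ij}f)=z_{ij}X(f)$. Hence
$$
P^\ch(n):=P^\ch(V)(n)=\Hom_{\mc D_n}(\mc O_n^{\star T},\mc H)\,.
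$$
All operators that we apply to $\mc H$ are even, so parity produces no signs.

\subsection{Filtration of $P^\ch(V)$}

From now on, $V=\bigoplus_{t\in\mb Z_+}\gr^tV$ is graded by $\mb F[\partial]$-submodules and filtered by $\fil^tV=\bigoplus_{u\leq t}\gr^uV$, so that $\gr V=V$. The spaces $V^{\otimes n}$ and $V_n$ inherit gradings and filtrations, with the $\la_i$ in degree $0$. For $k\in\mb Z$, let
\begin{align*}
\mc H^k&=\{h\in\mc H\mid h(\gr^tV^{\otimes n})\subset\gr^{t+k}V_n\text{ for all }t\}\,,\\
\fil^k\mc H&=\{h\in\mc H\mid h(\gr^tV^{\otimes n})\subset\fil^{t+k}V_n\text{ for all }t\}\,.
\end{align*}
These are $\mc D_n$-submodules of $\mc H$. Separating the top component of $h(v)$ for homogeneous $v$, we get
\begin{equation}\label{eq:split}
\fil^k\mc H=\mc H^k\oplus\fil^{k-1}\mc H\,.
\end{equation}
In this notation, the decreasing filtration of the chiral operad is
$$
\fil^rP^\ch(n)=\{X\in P^\ch(n)\mid X(\fil^s\mc O_n^{\star T})\subset\fil^{s-r}\mc H\text{ for all }s\}\,,
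$$
and $\gr^rP^\ch(n)=\fil^rP^\ch(n)/\fil^{r+1}P^\ch(n)$, for $r\in\mb Z$.

\section{The classical operad}\label{sec:3}

The reference for this section is \cite[Sec.\ 10]{BDSHK19}.

\subsection{Graphs}

Let $\mc G(n)$ be the set of oriented graphs with vertices $1,\dots,n$, where multiple edges are allowed and loops are not. A graph $\Ga$ has a set of edges $E(\Ga)$, of cardinality $|\Ga|$, and $\Ga\setminus e$ is the result of deleting the edge $e$. For an edge $e=(i\to j)$ and a set of vertices $G$, we write
$$
z_e=z_{ij}\,,\qquad \la_G=\sum_{i\in G}\la_i\,,\qquad D_G=\sum_{i\in G}\partial_{z_i}\,.
$$
A \emph{component} of $\Ga$ will mean the set of vertices of a connected component.

\subsection{The operad $P^\cl(V)$ and its grading}

A \emph{classical operation} $Y\in P^\cl(n):=P^\cl(V)(n)$ is a family of elements $Y^\Ga\in\mc H$, $\Ga\in\mc G(n)$, with two properties. The first consists of the \emph{cycle relations}
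\begin{equation}\label{eq:cycle}
Y^\Ga=0\,,\qquad\sum_{e\in C}Y^{\Ga\setminus e}=0\,,
\end{equation}
required whenever $C\subset E(\Ga)$ is an oriented cycle. For a cycle of length $2$, the second relation says that reversing an edge changes the sign of $Y^\Ga$. The second property is \emph{sesquilinearity}, which in terms of \eqref{eq:action} reads
\begin{equation}\label{eq:sesq}
z_eY^\Ga=0\,,\qquad D_GY^\Ga=0\,,
\end{equation}
for all edges $e$ and components $G$ of $\Ga$. Finally, $Y\in\gr^rP^\cl(n)$ means that $Y^\Ga\in\mc H^{|\Ga|-r}$ for all $\Ga$.

\subsection{The symbol map}\label{sec:symbol}

The functions $p_\Ga=\prod_{e\in E(\Ga)}z_e^{-1}\in\fil^{|\Ga|}\mc O_n^{\star T}$ satisfy
\begin{equation}\label{eq:p}
z_e\,p_\Ga=p_{\Ga\setminus e}\,,\qquad D_G\,p_\Ga=0\,,
\end{equation}
for all edges $e$ and components $G$ of $\Ga$. The \emph{symbol} of $X\in\fil^rP^\ch(n)$ is the family $Y$ defined, thanks to \eqref{eq:split}, by
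\begin{equation}\label{eq:symbol}
Y^\Ga\in\mc H^{|\Ga|-r}\,,\qquad X(p_\Ga)-Y^\Ga\in\fil^{|\Ga|-r-1}\mc H\,.
\end{equation}
It is a classical operation. Indeed, \eqref{eq:sesq} follows from \eqref{eq:p}, because $X(p_{\Ga\setminus e})\in\fil^{|\Ga|-r-1}\mc H$. For an oriented cycle $C$, we have $\sum_{e\in C}z_e=0$, so $\sum_{e\in C}p_{\Ga\setminus e}=0$, which gives the second cycle relation. Dividing this identity by $z_{e_0}$, where $e_0\in C$, shows that $p_\Ga\in\fil^{|\Ga|-1}\mc O_n^{\star T}$, which gives the first.

The symbol vanishes on $\fil^{r+1}P^\ch(n)$, so it induces a linear map
\begin{equation}\label{eq:map}
\gr^rP^\ch(n)\to\gr^rP^\cl(n)\,.
\end{equation}
This is the map \eqref{eq:intro}. By \cite[Thm.\ 10.12]{BDSHK19}, the maps \eqref{eq:map}, for all $n$ and $r$, form a morphism of graded operads. We will not need the definitions of the compositions or of the actions of the symmetric groups.

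\section{Forests, partial fractions and integration}\label{sec:4}

\subsection{Increasing forests}

A graph $\Ga\in\mc G(n)$ is an \emph{increasing forest} if every edge $i\to j$ has $i>j$, and at most one edge leaves each vertex. The set $\mc T(n)$ of increasing forests is closed under deleting edges. A vertex that no edge leaves is a \emph{root}. Each component has exactly one root, its smallest vertex; in particular, $1$ is a root. Let $B_i$ be the set consisting of $i$ and all vertices from which an oriented path leads to $i$. If $i$ is a root, $B_i$ is its component.

\begin{lemma}\label{lem:span}
A classical operation $Y$ is determined by the $Y^\Ga$ with $\Ga\in\mc T(n)$.
\end{lemma}

\begin{proof}
Suppose that $Y$ vanishes on $\mc T(n)$. We show that $Y^\Ga=0$ by induction on the sum of $\max(i,j)$ over the edges $i\to j$ of $\Ga$. After reversing edges, we may assume that each of them points to its smaller end. If $\Ga\notin\mc T(n)$, it has two edges $k\to i$ and $k\to j$, with $i,j<k$. Reverse the first one. If $i=j$, this creates an oriented cycle, and $Y^\Ga=0$. Otherwise, add an edge $j\to i$ and apply the second relation \eqref{eq:cycle} to the cycle $i\to k\to j\to i$. It expresses $Y^\Ga$ through two graphs in which an edge at $k$ has been replaced by $j\to i$. For both, the sum is smaller.
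\end{proof}

\subsection{Partial fractions}

To $\Ga\in\mc T(n)$ we attach linear coordinates $y_1,\dots,y_n$:
$$
y_1=z_1\,,\qquad
y_i=z_{i1}\ \text{ if $i>1$ is a root}\,,\qquad
y_i=z_{ij}\ \text{ if $i\to j$ is an edge}\,.
$$
Evaluating on the $y_k$, one sees that $\partial_{y_1}=D_{\{1,\dots,n\}}$ and $\partial_{y_i}=D_{B_i}$ for $i>1$. In particular, for every root $i$, the operator $\partial_{y_i}$ is a sum of operators $D_G$ with $G$ a component of $\Ga$. For $a=(a_2,\dots,a_n)\in\mb Z_+^{n-1}$, define $M_{\Ga,a}\in\mc D_n$ and $f_{\Ga,a}\in\mc O_n^{\star T}$ by
\begin{align*}
M_{\Ga,a}&=\prod_{i>1\text{ a root}}y_i^{a_i}\prod_{i\text{ not a root}}\frac{(-\partial_{y_i})^{a_i}}{a_i!}\,,\\
f_{\Ga,a}=M_{\Ga,a}\,p_\Ga&=\prod_{i>1\text{ a root}}y_i^{a_i}\prod_{i\text{ not a root}}y_i^{-a_i-1}\,.
\end{align*}

\begin{lemma}\label{lem:basis}
The functions $f_{\Ga,a}$, where $\Ga\in\mc T(n)$ and $a\in\mb Z_+^{n-1}$, form a basis of $\mc O_n^{\star T}$. Those with $|\Ga|\leq s$ form a basis of\/ $\fil^s\mc O_n^{\star T}$.
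\end{lemma}

\begin{proof}
The $f_{\Ga,a}$ are exactly the products $b_2\cdots b_n$ in which each $b_i$ is either $z_{i1}^m$ or $z_{ij}^{-m-1}$, with $j<i$ and $m\geq0$; the number of factors of the second kind is $|\Ga|$. We use induction on $n$, the case $n=1$ being trivial.

Regard $f\in\mc O_n^{\star T}$ as a rational function of $z_{n1}$. Its possible poles $z_{j1}$, $j<n$, have invertible differences in $\mc O_{n-1}^{\star T}$. Hence $f$ has a unique partial fraction decomposition
$$
f=\sum_{m\geq0}c_m\,z_{n1}^m+\sum_{j<n}\sum_{m\geq0}c_{j,m}\,z_{nj}^{-m-1}\,,
\qquad c_m,\,c_{j,m}\in\mc O_{n-1}^{\star T}\,.
$$
This proves the first claim.

Now let $f=q/d$, where $q\in\mc O_n^T$ and $d$ involves at most $s$ diagonals. The $c_m$ come from long division of $q$ by the factors of $d$ containing $z_n$, which are monic in $z_{n1}$. Only the other factors of $d$ remain in the denominator, so $c_m\in\fil^s\mc O_{n-1}^{\star T}$. The $c_{j,m}$ vanish unless $z_{nj}$ occurs in $d$, say with exponent $\ell\geq1$. In that case they are Taylor coefficients at $z_n=z_j$ of $z_{nj}^\ell f$, whose denominator involves at most $s-1$ diagonals. Neither differentiation nor the substitution $z_n=z_j$ increases this number, so $c_{j,m}\in\fil^{s-1}\mc O_{n-1}^{\star T}$. By induction, $f$ is a linear combination of the $f_{\Ga,a}$ with $|\Ga|\leq s$. Conversely, these functions lie in $\fil^s\mc O_n^{\star T}$.
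\end{proof}

\begin{proposition}\label{prop:pres}
Suppose that elements $X^\Ga\in\mc H$, $\Ga\in\mc T(n)$, satisfy
\begin{equation}\label{eq:system}
z_eX^\Ga=X^{\Ga\setminus e}\,,\qquad D_GX^\Ga=0\,,
\end{equation}
for all edges $e$ and components $G$ of\/ $\Ga$. Then there is a unique $X\in P^\ch(n)$ with $X(p_\Ga)=X^\Ga$ for all\/ $\Ga\in\mc T(n)$. It is given by $X(f_{\Ga,a})=M_{\Ga,a}X^\Ga$.
\end{proposition}

\begin{proof}
Let $U$ be the $\mc D_n$-module with generators $u_\Ga$, $\Ga\in\mc T(n)$, and relations $z_eu_\Ga=u_{\Ga\setminus e}$, $D_Gu_\Ga=0$. By \eqref{eq:p}, there is a homomorphism $U\to\mc O_n^{\star T}$ sending $u_\Ga$ to $p_\Ga$. It suffices to prove that it is bijective.

Fix $\Ga$. The algebra $\mc D_n$ is generated by $y_2,\dots,y_n$ and $\partial_{y_1},\dots,\partial_{y_n}$. Using the commutation relations, move to the right the $\partial_{y_i}$ for which $i$ is a root, and the $y_i$ for which it is not. This shows that the $M_{\Ga,a}$ span $\mc D_n$ modulo the left ideal generated by those operators. Each of those operators either kills $u_\Ga$ or sends it to some $u_{\Ga\setminus e}$. Therefore
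$$
\mc D_nu_\Ga\subset\sum_a\mb F\,M_{\Ga,a}u_\Ga+\sum_{e\in E(\Ga)}\mc D_nu_{\Ga\setminus e}\,.
$$
By induction on $|\Ga|$, the elements $M_{\Ga,a}u_\Ga$ span $U$. Our homomorphism maps this spanning family to the basis of Lemma \ref{lem:basis}, so it is bijective.
\end{proof}

\subsection{Integration}

Let $\Ga\in\mc T(n)$. The sums $\la_{B_1},\dots,\la_{B_n}$ are obtained from $\la_1,\dots,\la_n$ by a triangular change of variables. The roots contribute the $\la_G$, where $G$ is a component. Every other vertex $i$ is the source of one edge $e=(i\to j)$, and contributes the \emph{edge variable} $\mu_e=\la_{B_i}$. In these coordinates,
$$
V_n=W[\,\mu_e\mid e\in E(\Ga)\,]\,,\qquad\text{where}\quad
W=V[(\la_G)_G]\big/\big\langle\partial+\textstyle\sum_G\la_G\big\rangle\,.
$$
Applied to $\la_{B_k}$, the operator $\partial_{\la_i}-\partial_{\la_j}$ gives $\delta_{ik}$, so it equals $\partial_{\mu_e}$. Thus, by \eqref{eq:action}, $z_e$ acts on $\mc H$ as $-\partial_{\mu_e}$.

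Define a linear operator $I^\Ga_e$ on $V_n$ by
\begin{equation}\label{eq:I}
I_e^\Ga Q=-\frac{\mu_e\,Q}{m+1}
\qquad\text{for $Q$ homogeneous of degree $m$ in the edge variables}\,,
\end{equation}
and let it act on $\mc H$ by $(I^\Ga_eh)(v)=I^\Ga_e(h(v))$. It preserves each $\fil^k\mc H$. For a component $G$ of $\Ga$, it commutes with multiplication by $\la_G$. Since it does not act on the argument $v$, it also commutes with $D_G$. The following is the Poincar\'e lemma for polynomials.

\begin{lemma}\label{lem:int}
If $g_e\in\mc H$, $e\in E(\Ga)$, satisfy $z_eg_{e'}=z_{e'}g_e$ for all $e,e'$, then
$$
z_e\sum_{e'\in E(\Ga)}I^\Ga_{e'}g_{e'}=g_e\qquad\text{for all }e\in E(\Ga)\,.
$$
\end{lemma}

\begin{proof}
Evaluating on $v\in V^{\otimes n}$ and separating degrees, we may take the $g_e$ to be homogeneous polynomials of the same degree $m$ in the edge variables. Then, by Euler's identity,
\[
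\partial_{\mu_e}\sum_{e'}\mu_{e'}g_{e'}
=g_e+\sum_{e'}\mu_{e'}\partial_{\mu_{e'}}g_e=(m+1)g_e\,.\qedhere
\]
\end{proof}

\section{The isomorphism}\label{sec:5}

\subsection{The inverse map}

Let $n\geq1$ and $Y\in\gr^rP^\cl(n)$. Define $X^\Ga\in\mc H$ for $\Ga\in\mc T(n)$, by induction on $|\Ga|$:
\begin{equation}\label{eq:rec}
X^\Ga=Y^\Ga+\sum_{e\in E(\Ga)}I^\Ga_e\,X^{\Ga\setminus e}\,.
\end{equation}
In closed form, with the sum over all sequences of $m\geq0$ distinct edges of $\Ga$,
$$
X^\Ga=\sum_{(e_1,\dots,e_m)}
I^\Ga_{e_1}I^{\Ga\setminus e_1}_{e_2}\cdots I^{\Ga\setminus\{e_1,\dots,e_{m-1}\}}_{e_m}\,
Y^{\Ga\setminus\{e_1,\dots,e_m\}}\,.
$$
Then define a linear map $X\colon\mc O_n^{\star T}\to\mc H$ on the basis of Lemma \ref{lem:basis} by
\begin{equation}\label{eq:formula}
X(f_{\Ga,a})=M_{\Ga,a}X^\Ga\,.
\end{equation}
For $n=0$, both spaces of operations are $V/\partial V$, and we put $X=Y$.

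\begin{theorem}\label{thm:main}
Let $V$ be a vector superspace with an even endomorphism $\partial$, which is $\mb Z_+$-graded by $\mb F[\partial]$-submodules and carries the associated filtration. Let $n\geq0$ and $r\in\mb Z$. For every $Y\in\gr^rP^\cl(V)(n)$, the map $X$ defined above belongs to $\fil^rP^\ch(V)(n)$, and the linear map $Y\mapsto X+\fil^{r+1}P^\ch(V)(n)$ is inverse to \eqref{eq:map}. Hence the symbol is an isomorphism of graded operads
$$
\bigoplus_r\gr^rP^\ch(V)\simeq\bigoplus_r\gr^rP^\cl(\gr V)\,.
$$
\end{theorem}

\begin{proof}
For $n=0$, both sides of \eqref{eq:map} are $\gr^{-r}V/\partial(\gr^{-r}V)$ and the map is the identity. Let $n\geq1$. We prove by induction on $|\Ga|$ that, for all edges $e$ and components $G$ of $\Ga\in\mc T(n)$,
\begin{equation}\label{eq:claims}
z_eX^\Ga=X^{\Ga\setminus e}\,,\qquad
D_GX^\Ga=0\,,\qquad
X^\Ga-Y^\Ga\in\fil^{|\Ga|-r-1}\mc H\,.
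\end{equation}
If $\Ga$ has no edges, then $X^\Ga=Y^\Ga$ and this holds by \eqref{eq:sesq}. In general, put $g_e=X^{\Ga\setminus e}$. For $e\neq e'$, the inductive assumption gives
$$
z_eg_{e'}=X^{\Ga\setminus\{e,e'\}}=z_{e'}g_e\,.
$$
Since $z_eY^\Ga=0$, the first claim follows from \eqref{eq:rec} and Lemma \ref{lem:int}. A component $G$ of $\Ga$ is a union of components of $\Ga\setminus e$, so $D_Gg_e=0$ by induction. As $D_G$ commutes with $I^\Ga_e$ and kills $Y^\Ga$, the second claim follows. The third holds because $g_e\in\fil^{|\Ga|-r-1}\mc H$ by induction, and $I^\Ga_e$ preserves this space.

By the first two claims and Proposition \ref{prop:pres}, formula \eqref{eq:formula} defines a chiral operation $X$ with $X(p_\Ga)=X^\Ga$. By the third, $X(f_{\Ga,a})\in\fil^{|\Ga|-r}\mc H$, so $X\in\fil^rP^\ch(n)$ by Lemma \ref{lem:basis}. The third claim also says that the symbol of $X$ agrees with $Y$ on $\mc T(n)$. By Lemma \ref{lem:span}, it equals $Y$.

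It remains to see that \eqref{eq:map} is injective. If $X'\in\fil^rP^\ch(n)$ has symbol zero, then
$$
X'(f_{\Ga,a})=M_{\Ga,a}X'(p_\Ga)\in\fil^{|\Ga|-r-1}\mc H
$$
for all $\Ga\in\mc T(n)$ and all $a$. Hence $X'\in\fil^{r+1}P^\ch(n)$, again by Lemma \ref{lem:basis}. The last assertion of the theorem follows, since the maps \eqref{eq:map} form a morphism of operads.
\end{proof}

\begin{remark}
The grading of $V$ serves only to realize the quotient $\fil^k\mc H/\fil^{k-1}\mc H$ as the submodule $\mc H^k$, as in \eqref{eq:split}. It cannot be replaced by an arbitrary filtration. For example, let $V=\mb F[\partial]/(\partial^2)$, with $\fil^0V=\partial V$ and $\fil^1V=V$. Then $\gr^0P^\ch(V)(1)$ is spanned by the identity, whereas $\partial$ acts as zero on $\gr V$ and $\gr^0P^\cl(\gr V)(1)$ has dimension $2$.
\end{remark}

\subsection{Examples}

For $n=2$, the increasing forests are the graph $\bullet\,\bullet$ without edges and $2\to1$. Identify $V_2$ with $V[\la]$ by setting $\la_2=\la$ and $\la_1=-\la-\partial$. The operator \eqref{eq:I} is then $-\int_0^\la$, and we obtain, for $m\geq0$,
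$$
X_\la(v\otimes z_{21}^m)=(-\partial_\la)^m\,Y^{\bullet\,\bullet}_\la(v)\,,
\qquad
X_\la(v\otimes z_{21}^{-1})=Y^{2\to1}(v)-\int_0^\la Y^{\bullet\,\bullet}_\mu(v)\,d\mu\,.
$$
After exchanging the labels $1$ and $2$, this matches the binary formula in \cite[Sec.\ 5.3]{BDSHK20}.

For $n=3$, suppose that $Y$ vanishes on all graphs with at least one edge, and that $v$ is a vector for which $Y^{\bullet\,\bullet\,\bullet}(v)=c\in V$ does not depend on the $\la_i$. Then \eqref{eq:rec} gives
$$
X(v\otimes z_{21}^{-1})=-\la_2c\,,\qquad X(v\otimes z_{32}^{-1})=-\la_3c\,.
$$
The forest $3\to2\to1$ has edge variables $\mu_{2\to1}=\la_2+\la_3$ and $\mu_{3\to2}=\la_3$, so
$$
X(v\otimes z_{21}^{-1}z_{32}^{-1})
=\tfrac12(\la_2+\la_3)\la_3c+\tfrac12\la_3\la_2c
=\big(\la_2\la_3+\tfrac12\la_3^2\big)c\,.
$$
Applying $\partial_{\la_1}-\partial_{\la_2}$ or $\partial_{\la_2}-\partial_{\la_3}$ returns $-\la_3c$ or $-\la_2c$, as \eqref{eq:system} requires.

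\end{document}
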